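\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
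\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\Gin}{\Gamma_{\mathrm{in}}}
\newcommand{\Gout}{\Gamma_{\mathrm{out}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Inverse medium scattering for nonlinear Helmholtz equations\\
with general material laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the inverse scattering problem at a fixed frequency for the
  equation $\Delta u+k^2(1+q(x,|u|))u=0$ in two and three dimensions.
  We prove that far field data for Herglotz incident waves determine, at all
  amplitudes, every bounded real-valued contrast $q$ that is measurable and
  compactly supported in $x$ and continuous in $|u|$. No differentiability,
  sign condition or well-posedness is assumed, and the apertures may be
  arbitrarily small. For locally Lipschitz nonlinearities of arbitrary growth
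  we show that any open set of experiments determines $q$ exactly at the
  amplitudes that occur in these experiments. Both statements fail for
  unbounded H\"older continuous contrasts.
\end{abstract}

{\small\noindent
  Mathematics subject classifications (MSC2020): 35R30, (35J61, 35P25)
  \\\noindent
  Short title: Inverse scattering for general material laws
}

\section{Introduction}
The refractive index of an optical medium depends on the intensity of the
light that passes through it. For time-harmonic waves and a bounded scatterer
this leads to the equation
\begin{equation}
  \label{eq:NLH}
  \Delta u+k^2\bigl(1+q(x,|u|)\bigr)u \,=\, 0 \qquad\text{in }\R^d\,,
  \quad d=2,3\,.
\end{equation}
The contrast $q$ is usually modeled by a finite sum of powers of $|u|$, as in
the Kerr law. In this work we ask whether scattering data determine $q$ when
nothing is known about the form of the material law.

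Griesmaier, Kn\"oller and Mandel \cite[Thm.~3.1]{GKM} proved uniqueness for
contrasts $q_0(x)+\sum_{l=1}^Lq_l(x)|u|^{\alpha_l}$, recovering the
coefficients one after another from the far field operator for small incident
waves. Earlier results are due to Jalade \cite{Jal} and, for analytic
nonlinearities, to Furuya \cite{Fur}. For the pure Kerr law, El Maddah, Lassas,
Liimatainen, Pohjola and Tyni \cite{ELLPT} have recently obtained explicit
reconstructions from partial data. Expansions at zero amplitude, on which
\cite{ELLPT,Fur,GKM} rely, cannot distinguish two contrasts that agree to
infinite order at $|u|=0$.

More general laws have been treated for real-valued solutions of
$\Delta u+a(x,u)=0$ in a bounded domain. Using the linearization method of
Isakov \cite{Isa93}, Isakov and Sylvester \cite{IS} and Isakov and Nachman
\cite{IN} recovered $a$ on the set of values reached by solutions, under
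conditions on $\partial_ua$ that make the Dirichlet problem well-posed (see
also \cite{Sun}, and \cite{Isa01} for systems). Johansson, Nurminen and Salo
\cite{JNS1,JNS2} removed these conditions. They determine $a$, up to a gauge,
near the graph of a given solution, assuming an a priori bound for the
solutions that are compared. In \cite{JNS2} the nonlinearity may be unbounded
in $x$, but it has to be uniformly $C^1$ in $u$. All these arguments
differentiate the nonlinearity.

Our main result, Theorem~\ref{thm:Bounded}, says that the scattering data
determine every bounded real-valued contrast that is measurable in $x$ and
continuous in $|u|$, at all amplitudes. In this generality the direct problem
need not be uniquely solvable, the equation cannot be linearized, and unique
continuation is not available for differences of solutions. We use instead a
fixed point argument that turns special solutions of linear equations into
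solutions of the nonlinear one. In two dimensions we apply it to exponential
solutions whose modulus is almost constant on most of the scatterer, while
their phase oscillates with a prescribed weak limit. In three dimensions we
add to a real solution a small imaginary part that probes the medium in
infinitely many directions at once.

We then consider restricted data, such as small incident waves, and contrasts
of arbitrary growth. If the nonlinearity is locally Lipschitz, then the data
of any open set of experiments determine the corresponding total fields inside
the scatterer (Theorem~\ref{thm:Lipschitz}). No a priori bound is needed and
no gauge remains. In particular, the far field operator of \cite{GKM}
determines every contrast for which it was constructed there, up to the largest
amplitude that the total fields reach, and it contains no further information
(Corollary~\ref{cor:SmallData}). This includes \cite[Thm.~3.1]{GKM}.

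It is known that superlinear growth can keep solutions from reaching large
amplitudes \cite{FKO,IS}. We show that an unbounded H\"older continuous
contrast need not even be determined at amplitudes that are reached. Thus
boundedness in the first theorem cannot be relaxed to growth of any positive
power, and Lipschitz continuity in the second cannot be relaxed to H\"older
continuity of any exponent less than one.

In Section~\ref{sec:Setting} we define the scattering data and construct the
Green operators that are used throughout. The two uniqueness theorems are
proved in Sections~\ref{sec:Bounded} and~\ref{sec:Lipschitz}, and
Section~\ref{sec:Counterexample} contains the counterexample.

\section{The nonlinear scattering problem}
\label{sec:Setting}
We fix $d\in\{2,3\}$, a wave number $k>0$, a bounded open set $D\subset\R^d$
and a ball $B=B_R(0)$ containing $\ol D$. We write $L:=\Delta+k^2$.
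Differential equations are understood in the sense of distributions, and we
recall that $H^2(B)$ embeds compactly into $C(\ol B)$.

\begin{assumption}
  \label{ass:Contrast}
  A \emph{contrast} is a function $q:\R^d\times[0,\infty)\to\R$ such that
  \begin{itemize}
  \item[(i)] $q(x,s)=0$ for $x\notin\ol D$,
  \item[(ii)] $q(x,s)$ is measurable in $x$ and continuous in $s$,
  \item[(iii)] $q$ is bounded on $\R^d\times[0,N]$ for every $N>0$.
  \end{itemize}
\end{assumption}

We abbreviate $Q(u):=k^2q(\,\cdot\,,|u|)$, and similarly $Q_j(u)$ for a
contrast $q_j$. Let $\Gin,\Gout\subseteq S^{d-1}$ be nonempty relatively open
sets of incident and observation directions, and let $X:=L^2(\Gin)$. The
\emph{Herglotz operator} $H:X\to H^2(B)$ and the \emph{volume potential}
$G_0:L^2(B)\to H^2(B)$ are given by
\begin{equation*}
  (Hg)(x) := \int_{\Gin} g(\theta)e^{\rmi kx\cdot\theta}\ds(\theta)\,,
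  \qquad
  (G_0f)(x) := \int_B\Phi_k(x-y)f(y)\dy\,,
\end{equation*}
where $\Phi_k$ is the outgoing fundamental solution, $L\Phi_k=-\delta_0$.
Solutions $u$ of \eqref{eq:NLH} for which $u-Hg$ satisfies the Sommerfeld
radiation condition correspond to solutions $u\in C(\ol B)$ of
\begin{equation}
  \label{eq:LS}
  u \,=\, Hg+G_0\bigl(Q(u)u\bigr)
\end{equation}
(see \cite[Lmm.~2.4]{GKM}). We call such a $u$ a \emph{total field}. Its
\emph{far field pattern} is
\begin{equation*}
  u^\infty(\widehat x) \,:=\, \int_B Q(u)u\,e^{-\rmi k\widehat x\cdot y}\dy\,,
  \qquad \widehat x\in S^{d-1}\,.
\end{equation*}
Since we do not assume unique solvability of \eqref{eq:LS}, we work with the
sets
\begin{align*}
  \Mcal(q) &\,:=\, \{(g,u)\in X\times C(\ol B) \;|\; \text{\eqref{eq:LS} holds}\}\,,\\
  \Scal(q) &\,:=\, \{(g,u^\infty|_{\Gout}) \;|\; (g,u)\in\Mcal(q)\}\,.
\end{align*}
The set $\Mcal(q)$ of all experiments is closed in $X\times C(\ol B)$. The
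\emph{scattering data} $\Scal(q)$ form the graph of the nonlinear far field
operator whenever \eqref{eq:LS} is uniquely solvable.

If $(g,u_j)\in\Mcal(q_j)$, $j=1,2$, and $u_1^\infty=u_2^\infty$ on $\Gout$, we
call $u_2$ a \emph{partner} of $u_1$. Far field patterns are analytic, so
Rellich's lemma (see, e.g., \cite{CK}) shows that $u_1-u_2\in H^2_0(B)$ in
this case. The same argument shows that $H(X)$ is dense in
\begin{equation*}
  \Hcal \,:=\, \{h\in L^2(B) \;|\; Lh=0\}\,.
\end{equation*}
Indeed, if $f\in L^2(B)$ and $\int_BfHg\dx=0$ for all $g\in X$, then
$w:=G_0f\in H^2_0(B)$, and therefore $\int_Bfh\dx=-\int_BhLw\dx=0$ for all
$h\in\Hcal$. We fix orthogonal projections $P_n$ in $L^2(B)$ onto increasing
finite dimensional subspaces of $H(X)$ whose union is dense in $\Hcal$.

A \emph{Green operator} is a bounded linear map $G:L^2(B)\to H^2(B)$ with
$LGf=-f$ for $f\in L^2(B)$ and $GLw=-w$ for $w\in H^2_0(B)$. An example is
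$G_0$. Suppose that $u_j,f_j\in L^2(B)$ satisfy $Lu_j=-f_j$ and
$u_1-u_2\in H^2_0(B)$. Then
\begin{equation}
  \label{eq:SameFreePart}
  u_1-Gf_1 \,=\, u_2-Gf_2 \qquad\text{for every Green operator } G\,.
\end{equation}
If $f_j=V_ju_j$ with $V_j\in L^\infty(B)$, then
$(L+V_2)(u_1-u_2)=(V_2-V_1)u_1$, and hence
\begin{equation}
  \label{eq:Orthogonality}
  \int_B(V_1-V_2)u_1v\dx \,=\, 0
  \qquad\text{for all } v\in L^2(B) \text{ with } (L+V_2)v=0\,.
\end{equation}

We need Green operators that are small with respect to the equivalent norms
$\|f\|_\tau:=\|e^{-\tau x_1}f\|_{L^2(B)}$. The first construction is due to
H\"ahner \cite{Hae}.

\begin{lemma}
  \label{lmm:Haehner}
  For every $\tau\in\R\setminus\{0\}$ there is a Green operator $G_\tau$ that
  preserves real-valued functions and satisfies
  $\|G_\tau f\|_\tau\leq\frac{R}{\pi|\tau|}\|f\|_\tau$.
\end{lemma}

\begin{proof}
  The functions $e^{\rmi\xi\cdot x}$ with
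  $\xi\in\frac\pi R(\Z^d+\frac12e_1)$ form an orthogonal basis of
  $L^2((-R,R)^d)$. The operator $e^{-\tau x_1}Le^{\tau x_1}$ multiplies them by
  $p(\xi)=\tau^2+k^2-|\xi|^2+2\rmi\tau\xi_1$. We have
  $|p(\xi)|\geq\pi|\tau|/R$, $1/p(\xi)=O(|\xi|^{-2})$ and
  $p(-\xi)=\ol{p(\xi)}$. To define $G_\tau f$, extend $e^{-\tau x_1}f$ by zero,
  divide its Fourier coefficients by $-p(\xi)$, multiply the resulting function
  by $e^{\tau x_1}$, and restrict it to $B$. The identity $G_\tau Lw=-w$ follows
  by integration by parts, and the other properties follow from those of $p$.
\end{proof}

Let $|V|\leq M$, $|\tau|\geq MR$ and $h\in\Hcal$. A Neumann series shows that
$u:=(I-G_\tau V)^{-1}h$ is well defined and satisfies
\begin{equation}
  \label{eq:CGO}
  (L+V)u \,=\, 0\,, \qquad
  \|u-h\|_\tau \,\leq\, \frac{MR}{|\tau|}\|h\|_\tau\,.
\end{equation}
For exponentials $h$ these are complex geometrical optics solutions as in
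\cite{SU}. In general they are not generated by Herglotz incident waves. The
next lemma makes up for this.

\begin{lemma}
  \label{lmm:Green}
  Let $M>0$ and $\tau=MR$. There is a bounded linear operator $K:L^2(B)\to X$
  such that $G:=G_0+HK$ is a Green operator with
  $\|Gf\|_\tau\leq\frac1{2M}\|f\|_\tau$.
\end{lemma}

\begin{proof}
  The operator $G_\tau-G_0$ is compact on $L^2(B)$, takes values in $\Hcal$, and
  vanishes on $L(H^2_0(B))$. Thus $G_0+P_n(G_\tau-G_0)$ is a Green operator, and
  it converges to $G_\tau$ in the operator norm of $L^2(B)$. It satisfies the
  estimate for large $n$, and it has the required form because the range of
  $P_n$ is a finite dimensional subspace of $H(X)$.
\end{proof}

For this operator $G$ and any $\varphi\in X$ and $u\in C(\ol B)$ we have
\begin{equation}
  \label{eq:Chart}
  u = H\varphi+G\bigl(Q(u)u\bigr)
  \quad\Longleftrightarrow\quad
  \bigl(\varphi+K(Q(u)u),\,u\bigr)\in\Mcal(q)\,.
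\end{equation}

\section{Uniqueness for bounded contrasts}
\label{sec:Bounded}

\begin{theorem}
  \label{thm:Bounded}
  Let $q_1$ and $q_2$ be bounded contrasts. If $\Scal(q_1)\subseteq\Scal(q_2)$,
  then $q_1(x,s)=q_2(x,s)$ for a.e.\ $x\in\R^d$ and all $s\geq0$.
\end{theorem}

Throughout this section the hypotheses of the theorem are in force. We choose
$M>0$ with $k^2|q_j|\leq M$, and we equip
\begin{equation*}
  \Vcal \,:=\, \{V\in L^2(B;\R) \;|\; |V|\leq M \text{ a.e.}\}
\end{equation*}
with the metric of $L^2(B)$. By dominated convergence the maps
$Q_j:L^2(B)\to\Vcal$ and the product $\Vcal\times L^2(B)\to L^2(B)$ are
continuous. The following lemma gives us access to special solutions of the
nonlinear equations. Freezing the potential and applying Schauder's theorem is
a familiar device in the control theory of semilinear equations (see, e.g.,
\cite{Zua}).

\begin{lemma}
  \label{lmm:FixedPoint}
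  Let $U:\Vcal\to L^2(B)$ be continuous with relatively compact range, and
  suppose that $(L+V)U(V)=0$ for all $V\in\Vcal$. Then there are
  $u_1,u_2\in L^2(B)$ such that
  \begin{equation*}
    u_1=U(Q_1(u_1))\,,\qquad (L+Q_2(u_2))u_2=0\,,\qquad u_1-u_2\in H^2_0(B)\,.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $G$ be as in Lemma~\ref{lmm:Green}, so that the operators $(I-GV)^{-1}$,
  $V\in\Vcal$, are uniformly bounded on $L^2(B)$. The map $h(V):=(I-GV)U(V)$
  takes values in $\Hcal$. It is continuous, and its range is relatively compact
  because $G$ is compact. Hence $P_nh\to h$ uniformly on $\Vcal$, and the
  continuous maps
  \begin{equation*}
    U_n(V) \,:=\, (I-GV)^{-1}P_nh(V) \,=\, P_nh(V)+G\bigl(VU_n(V)\bigr)
  \end{equation*}
  converge to $U$ uniformly. Their ranges are relatively compact, so by
  Schauder's theorem $Q_1\circ U_n$ has a fixed point $V_n\in\Vcal$. The function
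  $u_{1,n}:=U_n(V_n)$ satisfies
  \begin{equation}
    \label{eq:Approximate}
    u_{j,n} \,=\, P_nh(V_n)+G\bigl(Q_j(u_{j,n})u_{j,n}\bigr)
  \end{equation}
  with $j=1$. By \eqref{eq:Chart} it is a total field for $q_1$, and thus it has
  a partner $u_{2,n}$. By \eqref{eq:SameFreePart} any such partner satisfies
  \eqref{eq:Approximate} with $j=2$.

  It follows from \eqref{eq:Approximate} that both sequences are bounded in
  $L^2(B)$, and then that they are relatively compact. Along a subsequence,
  $u_{j,n}\to u_j$ in $L^2(B)$. Then $V_n=Q_1(u_{1,n})\to Q_1(u_1)$, which gives
  $u_1=U(Q_1(u_1))$. Moreover, $Q_j(u_{j,n})u_{j,n}\to Q_j(u_j)u_j$ in $L^2(B)$.
  This gives the equation for $u_2$, and by \eqref{eq:Approximate} the
  differences $u_{1,n}-u_{2,n}\in H^2_0(B)$ converge in $H^2(B)$.
\end{proof}

We begin with the case $d=2$ and identify $\R^2$ with $\C$. Let $T$ and
$\ol T$ be the integral operators on $B$ with kernels $1/(\pi(z-\zeta))$ and
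$1/(\pi(\bar z-\bar\zeta))$. We use the following standard properties of these
Cauchy transforms (see, e.g., \cite[Ch.~I]{Vek}). They are right inverses of
$\bar\partial$ and $\partial$, respectively, and on $H^1_0(B)$ they are also left
inverses. As operators from $L^\infty(B)$ to $C(\ol B)$ they have norm at most
$2R$, they are compact, and they map weak-$*$ convergent sequences to uniformly
convergent ones. Following Bukhgeim \cite{Buk} we use them to construct
solutions with a holomorphic phase. His phase is quadratic, whereas ours is
provided by the next lemma.

\begin{lemma}
  \label{lmm:Phases}
  Let $s>0$ and $\psi\in L^\infty(B;\R)$ with $|\psi|\leq1$. There are
  holomorphic polynomials $p_n$ such that
  \begin{equation*}
    |e^{p_n}|\to s \quad\text{a.e.\ in } B\,, \qquad
    m_n:=e^{p_n-\ol{p_n}}\to\psi \quad\text{weak-$*$ in } L^\infty(B)\,.
  \end{equation*}
  Moreover, $T\,\ol{m_n}\,\ol T\to T\psi\ol T$ and
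  $\ol T\,\ol{m_n}\,T\to\ol T\psi T$ in the operator norm of $L^\infty(B)$.
\end{lemma}

\begin{proof}
  Let $\theta_n:=\sgn(\sin nx_1)\arccos\psi$. Then
  $e^{\rmi\theta_n}=\psi+\rmi\sgn(\sin nx_1)\sqrt{1-\psi^2}$ a.e., and this
  converges weak-$*$ to $\psi$. Outside a set of arbitrarily small measure, a
  measurable function on $B$ is uniformly close to a function that is defined on
  finitely many disjoint closed squares and constant on each of them. The
  complement of these squares is connected. By Runge's theorem there are
  therefore polynomials $p_n$ with $|p_n-\log s-\rmi\theta_n/2|<2^{-n}$ outside a
  subset of $B$ of measure at most $2^{-n}$. This difference tends to zero a.e.,
  which proves the first assertion.

  If $(f_n)$ is bounded in $L^\infty(B)$, then every subsequence has a further
  subsequence along which $\ol Tf_n$ converges uniformly. Along it,
  $(\ol{m_n}-\psi)\ol Tf_n\to0$ weak-$*$, and so $T(\ol{m_n}-\psi)\ol Tf_n\to0$
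  uniformly. This gives the convergence in norm. The second operator is treated
  in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bounded} for $d=2$]
  Fix $s>0$ and $\psi\in L^\infty(B;\R)$ with $|\psi|\leq1$. For small $\eps>0$ we
  apply Lemma~\ref{lmm:Phases} to $s$ and $\eps\psi$. After discarding finitely
  many $n$, the operators $T\,\ol{m_n}\,\ol T$ and $\ol T\,\ol{m_n}\,T$ have norm at
  most $5R^2\eps$. Since $|m_n|=1$, the equations
  \begin{equation}
    \label{eq:MuNu}
    \mu = 1-\tfrac14T\,\ol{m_n}\,\ol T\bigl(m_n(k^2+V)\mu\bigr)\,,\qquad
    \nu = 1-\tfrac14\ol T\,\ol{m_n}\,T\bigl(m_n(k^2+V)\nu\bigr)
  \end{equation}
  have unique solutions $\mu_n(V),\nu_n(V)\in L^\infty(B)$ for every $V\in\Vcal$,
  and
  \begin{equation}
    \label{eq:MuNuEstimate}
    \|\mu_n(V)-1\|_{L^\infty(B)}+\|\nu_n(V)-1\|_{L^\infty(B)} \,\leq\, C\eps
  \end{equation}
  with $C$ depending only on $k$, $M$ and $R$. By \eqref{eq:MuNu} they lie in a
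  compact subset of $C(\ol B)$ that is independent of $n$ and $V$. They depend
  continuously on $V$, because convergence in $\Vcal$ implies weak-$*$
  convergence. The identities
  \begin{equation}
    \label{eq:Conjugation}
    \Delta(e^{p_n}\mu) = 4e^{\ol{p_n}}\,\partial(m_n\bar\partial\mu)\,,\qquad
    \Delta(e^{-\ol{p_n}}\nu) = 4e^{-p_n}\,\bar\partial(m_n\partial\nu)
  \end{equation}
  show that $e^{p_n}\mu_n(V)$ and $e^{-\ol{p_n}}\nu_n(V)$ are annihilated by $L+V$.

  Lemma~\ref{lmm:FixedPoint} with $U(V)=e^{p_n}\mu_n(V)$ yields two functions
  $u_{j,n}=e^{p_n}\mu_{j,n}$. We put $V_{j,n}:=Q_j(u_{j,n})$, so that
  $\mu_{1,n}=\mu_n(V_{1,n})$. The difference $w:=\mu_{1,n}-\mu_{2,n}$ belongs to
  $H^2_0(B)$. Thus $\mu_{2,n}$ is bounded, $m_n\bar\partial w\in H^1_0(B)$, and
  \eqref{eq:Conjugation} gives
  \begin{equation*}
    w \,=\, T\,\ol{m_n}\,\ol T\,\partial(m_n\bar\partial w)
    \,=\, -\tfrac14T\,\ol{m_n}\,\ol T\bigl(m_n(k^2+V_{1,n})\mu_{1,n}
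    -m_n(k^2+V_{2,n})\mu_{2,n}\bigr)\,.
  \end{equation*}
  Comparing with \eqref{eq:MuNu} we see that also $\mu_{2,n}=\mu_n(V_{2,n})$.
  By \eqref{eq:Orthogonality},
  \begin{equation*}
    \int_B(V_{1,n}-V_{2,n})\,m_n\,\mu_{1,n}\,\nu_n(V_{2,n})\dx \,=\, 0\,.
  \end{equation*}
  Along a subsequence, $\mu_{j,n}\to\mu_j^\eps$ and $\nu_n(V_{2,n})\to\nu^\eps$
  uniformly. Then $|u_{j,n}|\to s|\mu_j^\eps|$ a.e., so that
  $V_{j,n}\to Q_j(s\mu_j^\eps)$ in $L^2(B)$. Since $m_n\to\eps\psi$ weak-$*$, we
  obtain after division by $\eps k^2$ that
  \begin{equation*}
    \int_B\bigl(q_1(x,s|\mu_1^\eps|)-q_2(x,s|\mu_2^\eps|)\bigr)
    \,\psi\,\mu_1^\eps\,\nu^\eps\dx \,=\, 0\,.
  \end{equation*}
  Letting $\eps\to0$ and using \eqref{eq:MuNuEstimate} we find that
  $\int_B(q_1(x,s)-q_2(x,s))\psi\dx=0$. As $\psi$ was arbitrary,
  $q_1(\,\cdot\,,s)=q_2(\,\cdot\,,s)$ a.e. We apply this to all rational $s>0$ and
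  conclude by continuity.
\end{proof}

Now let $d=3$. For $\tau>0$ and $l=1,2,\ldots$ we set
\begin{equation*}
  \kappa_\tau:=\sqrt{\tau^2+k^2}\,,\qquad
  \eta_l:=\bigl(0,\cos\tfrac1l,\sin\tfrac1l\bigr)\,,\qquad
  Z_l:=\{\xi\in\C^3 \;|\; \xi\cdot(e_1+\rmi\eta_l)=0\}\,,
\end{equation*}
where the dot product is bilinear.

\begin{lemma}
  \label{lmm:TestFunctions}
  \begin{itemize}
  \item[(a)] Let $\xi\in Z_l$. For large $\tau$ and every $V\in\Vcal$ there is a
    solution $v_\tau(V)\in L^2(B)$ of $(L+V)v=0$ such that
    $e^{\tau x_1+\rmi\kappa_\tau\eta_l\cdot x}\,v_\tau(V)\to e^{\xi\cdot x}$ in
    $L^2(B)$ as $\tau\to\infty$, uniformly in $V$.
  \item[(b)] If $W\in L^1(B)$ and $\int_BWe^{\xi\cdot x}\dx=0$ for all
    $\xi\in\bigcup_lZ_l$, then $W=0$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Write $\xi=a(e_1+\rmi\eta_l)+b\,e_1\times\eta_l$ with $a,b\in\C$, and let
  \begin{equation*}
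    \zeta \,:=\, (a-\tau)e_1+b\,e_1\times\eta_l
    -\rmi\sqrt{(\tau-a)^2+b^2+k^2}\;\eta_l
  \end{equation*}
  with the principal root. Then $\zeta\cdot\zeta=-k^2$ and
  $\zeta=-\tau e_1-\rmi\kappa_\tau\eta_l+\xi+O(1/\tau)$. By \eqref{eq:CGO} the
  function $v_\tau(V):=(I-G_{-\tau}V)^{-1}e^{\zeta\cdot x}$ has the properties in (a).
  In (b) the integral is an entire function of $\xi$. Each homogeneous polynomial
  in its Taylor series vanishes on the infinitely many distinct hyperplanes $Z_l$,
  and is therefore zero. Hence the Fourier transform of $W$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Bounded} for $d=3$]
  We first show that the two equations have many common solutions. More
  precisely, for every $t\geq MR$ and every real-valued $h\in\Hcal$ there is
  $a\in L^2(B)$ with
  \begin{equation}
    \label{eq:Common}
    Q_1(a)=Q_2(a) \qquad\text{and}\qquad \|a-h\|_t\leq\frac{MR}{t}\|h\|_t\,.
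  \end{equation}
  For large $\tau$ let
  \begin{equation*}
    c_\tau(x):=\sum_{l=1}^\infty2^{-l}\cos(\kappa_\tau\eta_l\cdot x)\,,\qquad
    h_\tau:=e^{\tau x_1}c_\tau\in\Hcal\,,\qquad \eps_\tau:=e^{-2\tau R}\,.
  \end{equation*}
  The map
  \begin{equation*}
    U(V) \,:=\, (I-G_tV)^{-1}h+\rmi\eps_\tau(I-G_\tau V)^{-1}h_\tau
  \end{equation*}
  satisfies the hypotheses of Lemma~\ref{lmm:FixedPoint}. We write the resulting
  functions as $u_{j,\tau}=a_{j,\tau}+\rmi\eps_\tau b_{j,\tau}$ with real-valued
  $a_{j,\tau}$ and $b_{j,\tau}$, and we put $V_{j,\tau}:=Q_j(u_{j,\tau})$. As
  $V_{j,\tau}$ is real, both $a_{j,\tau}$ and $b_{j,\tau}$ are annihilated by
  $L+V_{j,\tau}$. Furthermore, $a_{1,\tau}-a_{2,\tau}$ and $b_{1,\tau}-b_{2,\tau}$
  belong to $H^2_0(B)$. Consequently,
  \begin{equation}
    \label{eq:RealImaginary}
    a_{j,\tau}=(I-G_tV_{j,\tau})^{-1}h\,,\qquad
    b_{j,\tau}=(I-G_\tau V_{j,\tau})^{-1}h_\tau\,.
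  \end{equation}
  For $j=1$ this holds because $G_t$ and $G_\tau$ preserve real-valued functions,
  and for $j=2$ it then follows from \eqref{eq:SameFreePart}.

  By \eqref{eq:CGO} we have $\eps_\tau b_{j,\tau}\to0$ in $L^2(B)$. Since $G_t$ is
  compact, there is a sequence $\tau\to\infty$ along which $a_{j,\tau}\to a_j$ in
  $L^2(B)$ for $j=1,2$. Then $V_{j,\tau}\to Q_j(a_j)$ in $L^2(B)$, and
  $a_j=(I-G_tQ_j(a_j))^{-1}h$. Let $\xi\in Z_l$. By \eqref{eq:Orthogonality},
  \begin{equation*}
    \int_B(V_{1,\tau}-V_{2,\tau})\,b_{1,\tau}\,v_\tau(V_{2,\tau})\dx \,=\, 0\,.
  \end{equation*}
  From \eqref{eq:CGO}, \eqref{eq:RealImaginary} and
  Lemma~\ref{lmm:TestFunctions}(a) we get
  \begin{equation*}
    b_{1,\tau}\,v_\tau(V_{2,\tau})
    -c_\tau e^{-\rmi\kappa_\tau\eta_l\cdot x}e^{\xi\cdot x} \,\to\, 0
    \qquad\text{in } L^1(B)\,.
  \end{equation*}
  Since $\eta_{l'}\neq\pm\eta_l$ for $l'\neq l$, the Riemann--Lebesgue lemma shows
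  that $c_\tau e^{-\rmi\kappa_\tau\eta_l\cdot x}\to2^{-l-1}$ weak-$*$. Therefore
  $\int_B(Q_1(a_1)-Q_2(a_2))e^{\xi\cdot x}\dx=0$.
  Lemma~\ref{lmm:TestFunctions}(b) gives $Q_1(a_1)=Q_2(a_2)$, and thus $a_1=a_2$.
  This proves \eqref{eq:Common}.

  It remains to show that these common solutions attain enough amplitudes.
  Suppose that the theorem is false. By continuity there are rational numbers
  $s>0$, $\lambda>1$ and a set $E\subseteq B$ of positive measure such that
  $q_1\neq q_2$ everywhere on $E\times[s,\lambda^3s]$. For large $t$ and $n\in\Z$ we
  apply \eqref{eq:Common} to $h=\lambda^ne^{tx_1}\cos(\kappa_tx_2)$. This yields
  functions $r_n$ with $\|r_n\|_{L^2(B)}\leq C/t$ and
  \begin{equation}
    \label{eq:Avoid}
    \lambda^ne^{tx_1}|\cos(\kappa_tx_2)+r_n(x)| \,\notin\, [s,\lambda^3s]
    \qquad\text{for a.e.\ } x\in E\,.
  \end{equation}
  Here and below the constants do not depend on $n$ and $t$. Let $E_t$ be the set
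  of all $x\in E$ with $|\cos(\kappa_tx_2)|\geq1/2$. Since
  $|E_t|+|E|/4\geq\int_E\cos^2(\kappa_tx_2)\dx\to|E|/2$, we have $|E_t|\geq|E|/5$ for
  large $t$. For each $x\in E_t$ there is an integer $n$ with $|n|\leq Ct$ and
  $\lambda^ne^{tx_1}|\cos(\kappa_tx_2)|\in[\lambda s,\lambda^2s]$. For this $n$, and
  for $x$ outside a null set, \eqref{eq:Avoid} forces
  $|r_n(x)|\geq c:=(1-1/\lambda)/2$. Hence
  \begin{equation*}
    c^2|E|/5 \,\leq\, \sum_{|n|\leq Ct}\|r_n\|_{L^2(B)}^2 \,=\, O(1/t)\,,
  \end{equation*}
  which is a contradiction for large $t$.
\end{proof}

\section{Uniqueness for locally Lipschitz nonlinearities}
\label{sec:Lipschitz}
We call a contrast $q$ \emph{locally Lipschitz} if $z\mapsto q(x,|z|)z$ is
Lipschitz continuous on each bounded subset of $\C$, uniformly in $x$. No growth
condition is imposed.

\begin{theorem}
  \label{thm:Lipschitz}
  Let $q_1$ and $q_2$ be locally Lipschitz contrasts, and let $\Ocal$ be a
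  relatively open subset of $\Mcal(q_1)$. Then the following are equivalent.
  \begin{itemize}
  \item[(a)] $(g,u^\infty|_{\Gout})\in\Scal(q_2)$ for all $(g,u)\in\Ocal$.
  \item[(b)] $\Ocal\subseteq\Mcal(q_2)$.
  \item[(c)] For a.e.\ $x\in B$ we have $q_1(x,s)=q_2(x,s)$ for all positive
    $s\in\{|u(x)| \;|\; (g,u)\in\Ocal\}$.
  \end{itemize}
  In particular, $\Scal(q_1)=\Scal(q_2)$ if and only if $\Mcal(q_1)=\Mcal(q_2)$.
\end{theorem}

As in \cite{IS,JNS1} we parametrize the solutions and linearize at nonzero
ones. The linearization is only real-linear, so we need the completeness of
products of solutions for systems. Results of this type are known (see, e.g.,
\cite{Isa01,NS}). The version for bounded coefficients follows from the
constructions above.

\begin{lemma}
  \label{lmm:Systems}
  Let $A_1,A_2\in L^\infty(B;\R^{2\times2})$. Suppose that
  $\int_B(A_1-A_2)v_1\cdot v_2\dx=0$ whenever $v_1,v_2\in L^2(B;\R^2)$ satisfy
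  $(L+A_1)v_1=0$ and $(L+A_2^\top)v_2=0$. Then $A_1=A_2$.
\end{lemma}

\begin{proof}
  By bilinearity the identity extends to $\C^2$-valued solutions. The Neumann
  series behind \eqref{eq:CGO} and \eqref{eq:MuNu} use only a bound for the
  potential. They apply to matrix potentials when $G_\tau$, $T$ and $\ol T$ act
  componentwise. Let $c_1,c_2\in\R^2$ and $W:=(A_1-A_2)c_1\cdot c_2$.

  If $d=3$, we take
  $v_1=(I-G_\tau A_1)^{-1}(e^{\tau x_1+\rmi\kappa_\tau\eta_l\cdot x}c_1)$ and
  $v_2=(I-G_{-\tau}A_2^\top)^{-1}(e^{\zeta\cdot x}c_2)$, with $\zeta$ from the proof of
  Lemma~\ref{lmm:TestFunctions}. As $\tau\to\infty$ we get
  $\int_BWe^{\xi\cdot x}\dx=0$ for all $\xi\in Z_l$, and so $W=0$.

  If $d=2$, we take $v_1=e^{p_n}\mu$ and $v_2=e^{-\ol{p_n}}\nu$, where $\mu$ and $\nu$
  solve \eqref{eq:MuNu} with $(1,V)$ replaced by $(c_1,A_1)$ and $(c_2,A_2^\top)$,
  respectively. Passing to uniformly convergent subsequences gives
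  $\int_B\psi\,(A_1-A_2)\mu^\eps\cdot\nu^\eps\dx=0$ with $\mu^\eps=c_1+O(\eps)$ and
  $\nu^\eps=c_2+O(\eps)$. Thus $\int_B\psi W\dx=0$ for all $\psi$, and again $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lipschitz}]
  Applying $L$ to \eqref{eq:LS} we see that (b) holds if and only if
  $Q_1(u)u=Q_2(u)u$ a.e.\ for each $(g,u)\in\Ocal$. This implies (a). It is
  equivalent to (c), because $\Ocal$ is separable and the contrasts are continuous
  in $s$. It remains to deduce (b) from (a).

  Let $\Ocal_N$ consist of those $(g,u)\in\Ocal$ for which $u$ has a partner of
  maximum norm at most $N$. If $g$ stays bounded, then by \eqref{eq:LS} such
  partners are bounded in $H^2(B)$ and thus relatively compact in $C(\ol B)$.
  Hence $\Ocal_N$ is closed in $\Ocal$. The sets $\Ocal_N$, $N=1,2,\ldots$, cover
  $\Ocal$, so by Baire's theorem the union of their interiors is dense in $\Ocal$.
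  Since $\Mcal(q_2)$ is closed, it suffices to prove that each interior point
  $(g_0,u_0)$ of $\Ocal_N$ belongs to $\Mcal(q_2)$. Increasing $N$ we may assume that
  $\|u_0\|_{L^\infty(B)}<N$.

  The functions $f_j(x,z):=k^2q_j(x,\min\{|z|,N\})z$ are Lipschitz continuous in
  $z\in\C$ with a common constant $M$. Let $G=G_0+HK$ be as in
  Lemma~\ref{lmm:Green}. By the contraction principle the equation
  \begin{equation}
    \label{eq:DefS}
    u \,=\, H\varphi+Gf_j(\,\cdot\,,u)
  \end{equation}
  has a unique solution $u=S_j(\varphi)\in L^2(B)$ for every $\varphi\in X$. The map
  $S_j$ is Lipschitz continuous from $X$ to $L^2(B)$, and by \eqref{eq:DefS} also
  to $H^2(B)$. We have $u_0=S_1(\varphi_0)$ for
  $\varphi_0:=g_0-Kf_1(\,\cdot\,,u_0)$. For $\varphi$ in an open neighborhood $Y$ of
  $\varphi_0$, continuity and \eqref{eq:Chart} show that $|S_1(\varphi)|<N$ and
  \begin{equation*}
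    \bigl(\varphi+Kf_1(\,\cdot\,,S_1(\varphi)),\,S_1(\varphi)\bigr)\in\Ocal_N\,.
  \end{equation*}
  Thus $S_1(\varphi)$ has a partner that is bounded by $N$, and by
  \eqref{eq:SameFreePart} this partner is $S_2(\varphi)$. In particular,
  \begin{equation}
    \label{eq:DifferenceS}
    S_1(\varphi)-S_2(\varphi)\in H^2_0(B) \qquad\text{for all } \varphi\in Y\,.
  \end{equation}

  A Lipschitz map from a separable real Banach space to a Hilbert space is
  G\^ateaux differentiable, with a bounded linear derivative, on a dense set. This
  is a theorem of Aronszajn, Christensen and Mankiewicz (see
  \cite[Thm.~6.42]{BL}). We apply it to $(S_1,S_2):X\to H^2(B)^2$, regarding all
  spaces as real and identifying $\C$ with $\R^2$. Let $\varphi\in Y$ be a point of
  differentiability, and let $S_j'$ be the derivatives at $\varphi$. Taking
  difference quotients in $LS_j=-f_j(\,\cdot\,,S_j)$ gives
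  $|LS_j'\chi|\leq M|S_j'\chi|$ a.e.\ for each $\chi\in X$. By
  Lemma~\ref{lmm:Factorization} there are $A_j\in L^\infty(B;\R^{2\times2})$ with
  $|A_j|\leq M$ and $(L+A_j)S_j'\chi=0$ for all $\chi\in X$. Differentiating
  $S_j=H-GLS_j$ we obtain
  \begin{equation}
    \label{eq:Derivative}
    S_j' \,=\, (I-GA_j)^{-1}H\,.
  \end{equation}
  If $v_1\in L^2(B)$ solves $(L+A_1)v_1=0$, then $(I-GA_1)v_1\in\Hcal$. So by
  \eqref{eq:Derivative} the range of $S_1'$ is $L^2$-dense in the space of these
  solutions. By \eqref{eq:DifferenceS} we have $(S_1'-S_2')\chi\in H^2_0(B)$, and as in
  \eqref{eq:Orthogonality} this gives $\int_B(A_1-A_2)S_1'\chi\cdot v_2\dx=0$
  whenever $(L+A_2^\top)v_2=0$. Lemma~\ref{lmm:Systems} yields $A_1=A_2$, and
  therefore $S_1'=S_2'$.

  Finally we use the invariance under phase shifts. Uniqueness in
  \eqref{eq:DefS} implies that $S_j(e^{\rmi t}\varphi)=e^{\rmi t}S_j(\varphi)$ for
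  $t\in\R$. Since $S_j$ is Lipschitz continuous,
  $S_j(\varphi+\rmi t\varphi)=e^{\rmi t}S_j(\varphi)+O(t^2)$. Hence
  \begin{equation*}
    \rmi S_1(\varphi) \,=\, S_1'(\rmi\varphi) \,=\, S_2'(\rmi\varphi)
    \,=\, \rmi S_2(\varphi)\,.
  \end{equation*}
  This holds for a dense set of $\varphi\in Y$, so $S_1(\varphi_0)=S_2(\varphi_0)$.
  Thus $u_0$ is its own partner, i.e., $(g_0,u_0)\in\Mcal(q_2)$.
\end{proof}

We apply the theorem to the setting of \cite[Assumption~2.1]{GKM}. The value
$q(x,0)$ does not affect \eqref{eq:NLH}, and we take it to be the linear part of
the contrast. The assumption then says that $\essinf q(\,\cdot\,,0)>-1$ and that,
for some $\alpha,C_q>0$ and all $|z_1|,|z_2|\leq1$,
\begin{equation}
  \label{eq:GKM}
  \bigl|q(x,|z_1|)z_1-q(x,|z_2|)z_2-q(x,0)(z_1-z_2)\bigr|
  \,\leq\, C_q(|z_1|^\alpha+|z_2|^\alpha)|z_1-z_2|\,.
\end{equation}
By \cite[Prop.~2.6]{GKM}, applied on $B$, the following holds if first
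$r\in(0,1)$ and then $\rho>0$ are chosen sufficiently small. For $\|g\|_X<\rho$
there is exactly one solution $u_g$ of \eqref{eq:LS} with
$\|u_g\|_{L^\infty(B)}<r$. It satisfies $\|u_g\|_{L^\infty(B)}\leq r/2$ and
\begin{equation}
  \label{eq:Linearization}
  u_g \,=\, (I-G_0Q(0))^{-1}Hg+O(\|g\|_X^{1+\alpha}) \qquad\text{in } C(\ol B)\,.
\end{equation}
Uniqueness and compactness show that $g\mapsto u_g$ is continuous. The
\emph{nonlinear far field operator} is $F(g):=u_g^\infty|_{\Gout}$ for
$\|g\|_X<\rho$.

\begin{corollary}
  \label{cor:SmallData}
  Let $q_1$ and $q_2$ be as above, with far field operators $F_1$ and $F_2$ defined
  for the same $r$ and $\rho$. Let $\sigma(x):=\sup_{\|g\|_X<\rho}|u_g(x)|$, where
  $u_g$ are the total fields for $q_1$. Then $\inf_{\ol D}\sigma>0$, and
  \begin{equation*}
    F_1=F_2 \quad\Longleftrightarrow\quad
    q_1(x,s)=q_2(x,s) \text{ for a.e.\ } x\in\ol D
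    \text{ and all } 0\leq s\leq\sigma(x)\,.
  \end{equation*}
\end{corollary}

\begin{proof}
  Replacing $q_j(x,s)$ by $q_j(x,\min\{s,1\})$ changes neither side of the
  equivalence, and by \eqref{eq:GKM} it makes $q_j$ locally Lipschitz. The set
  $\Ocal:=\{(g,u_g) \;|\; \|g\|_X<\rho\}$ is relatively open in $\Mcal(q_1)$. For each
  $x$ the numbers $|u_g(x)|$ form an interval with endpoints $0$ and $\sigma(x)$.
  Hence the equivalence follows from Theorem~\ref{thm:Lipschitz} and the
  uniqueness of small total fields for $q_2$.

  Since $\sigma$ is lower semicontinuous, it remains to exclude that
  $\sigma(x_0)=0$ for some $x_0\in\ol D$. Let $V:=Q_1(0)$ and
  $\gamma:=(I-G_0V)^{-1}\Phi_k(\,\cdot-x_0)\in L^2(B)$, extended to $\R^d$ by
  $\gamma=\Phi_k(\,\cdot-x_0)+\Phi_k\ast(V\gamma)$. The symmetry of $G_0$ gives
  \begin{equation*}
    \bigl((I-G_0V)^{-1}Hg\bigr)(x_0) \,=\, (Hg)(x_0)+\int_BV\gamma Hg\dx
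    \,=\, \int_{\Gin}g(\theta)\gamma^\infty(-\theta)\ds(\theta)\,.
  \end{equation*}
  If $\sigma(x_0)=0$, then by \eqref{eq:Linearization} this vanishes for all
  $g\in X$. Analyticity of $\gamma^\infty$, Rellich's lemma and unique continuation
  then yield $\gamma=0$ in $\R^d\setminus\{x_0\}$. This is impossible, because
  $\Phi_k\ast(V\gamma)$ is bounded near $x_0$.
\end{proof}

\begin{example}
  If in addition $q_1$ and $q_2$ are real analytic in $s\in(0,\infty)$, then
  $F_1=F_2$ implies that $q_1=q_2$ at all amplitudes. This covers the generalized
  Kerr laws of \cite[Thm.~3.1]{GKM}. It also covers saturable laws
  $a(x)+b(x)s^2/(1+c(x)s^2)$ with bounded coefficients and $c\geq0$, and laws
  $a(x)+b(x)s^{\alpha(x)}$ with an unknown bounded exponent satisfying
  $\inf\alpha>0$.~\hfill$\lozenge$
\end{example}

\section{A counterexample}
\label{sec:Counterexample}
In this section $B_j:=B_j(0)$, $D=B_3$ and $\Gin=\Gout=S^{d-1}$. The construction
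combines an interior bound of Keller--Osserman type \cite{Kel,Oss}, as used for
inverse problems in \cite{FKO,IS}, with the dead cores of sublinear equations
(see, e.g., \cite{BSS}).

\begin{proposition}
  \label{pro:Counterexample}
  For every $\beta\in(0,1)$ there are contrasts $q_1$ and $q_2$ with
  \begin{equation*}
    |q_j(x,s)-q_j(x,s')| \,\leq\, C|s-s'|^\beta \qquad\text{for all } x\in\R^d\,,\; s,s'\geq0\,,
  \end{equation*}
  such that $\Scal(q_1)=\Scal(q_2)$ but $\Mcal(q_1)\not\subseteq\Mcal(q_2)$.
\end{proposition}

\begin{proof}
  Let $\chi:[0,\infty)\to[0,1]$ be smooth with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on
  $[3/4,\infty)$. Given $\psi\in C_c^\infty(B_1)$ with $0\leq\psi\leq1$ and
  $\Lambda>0$, we put $\omega:=1+\psi$ and define $q$ for $x\in D$ by
  \begin{equation*}
    -k^2(1+q(x,s)) \,=\, \Lambda|s-1-\chi(s)\psi(x)|^\beta
    +\chi(s)\frac{\Delta\omega(x)}{\omega(x)}\,,
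  \end{equation*}
  and by zero for $x\notin D$. This contrast satisfies the H\"older estimate. We
  claim that, for all sufficiently large $\Lambda$, every total field $u$ satisfies
  \begin{equation}
    \label{eq:Dichotomy}
    |u|\leq\tfrac12 \text{ in } B_1\,, \qquad\text{or}\qquad
    u=e^{\rmi\theta}\omega \text{ in } B_2 \text{ with a constant } \theta\in\R\,.
  \end{equation}

  By elliptic regularity $u\in C^2(D)$. Let $y:=|u|/\omega$ and
  $\Acal:=\Delta+2\omega^{-1}\nabla\omega\cdot\nabla$. Where $y>0$ we locally write
  $u=\omega ye^{\rmi\theta}$ and find that
  \begin{equation}
    \label{eq:Modulus}
    \Acal y = (c+|\nabla\theta|^2)y\,, \qquad
    c := -k^2(1+q(\,\cdot\,,|u|))-\frac{\Delta\omega}{\omega}
    \,\geq\, \frac\Lambda8|y-1|^\beta\,.
  \end{equation}
  Indeed, if $|u|\geq3/4$, then $c=\Lambda\omega^\beta|y-1|^\beta$. Otherwise $y<1$ and
  $c\geq\Lambda/4-\max|\Delta\omega|\geq\Lambda/8$. The constants $C$ below do not
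  depend on $\Lambda$ or $u$.

  Fix an integer $m\geq\max\{2/\beta,2/(1-\beta)\}$, and let
  $Z:=(|x|-2)_+^m(3-|x|)^{-m}$. Then
  \begin{equation*}
    \Acal Z \,=\, \Delta Z \,\leq\, C(|x|-2)_+^{m-2}(3-|x|)^{-m-2}
    \,\leq\, C(1+Z)Z^\beta \qquad\text{in } D\,.
  \end{equation*}
  If $y-1-Z$ were positive somewhere, it would have a positive maximum in $D$.
  There we would get
  $\frac\Lambda8y(y-1)^\beta\leq\Acal y\leq\Acal Z\leq Cy(y-1)^\beta$, which is false
  for large $\Lambda$. Hence $y\leq1$ in $B_2$. By the strong maximum principle,
  either $y\equiv1$ or $y<1$ in $B_2$. In the first case \eqref{eq:Modulus} gives
  $\nabla\theta=0$, which is the second alternative in \eqref{eq:Dichotomy}.

  Suppose that $y<1$ in $B_2$. Let $\phi:=\phi_0^m$, where
  $\phi_0\in C_c^\infty(B_2)$ satisfies $0\leq\phi_0\leq1$ and $\phi_0=1$ in $B_1$.
  Then $|\Acal\phi|\leq C\phi^\beta$. The function $(1-y)/\phi$ attains a minimum
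  $t>0$ on $\{\phi>0\}$, and at this point $y+t\phi$ has a local maximum. If
  $t<3/4$, then $y=1-t\phi>1/4$ there, and \eqref{eq:Modulus} gives
  \begin{equation*}
    \frac{\Lambda}{32}(t\phi)^\beta \,\leq\, \Acal y \,\leq\, -t\Acal\phi
    \,\leq\, Ct\phi^\beta\,,
  \end{equation*}
  which is again false for large $\Lambda$. So $y\leq1/4$ and $|u|\leq1/2$ in $B_1$.
  This proves \eqref{eq:Dichotomy}.

  Now let $q_1$ and $q_2$ correspond to $\psi_1=0$ and to some $\psi_2\neq0$, with
  the same large $\Lambda$. They agree unless $x\in B_1$ and $s>1/2$. Hence they have
  the same total fields of the first kind in \eqref{eq:Dichotomy}. The total
  fields of the second kind correspond to each other under
  $u\mapsto u+e^{\rmi\theta}\psi_2$, which changes neither the incident field nor
  the far field pattern. Thus $\Scal(q_1)=\Scal(q_2)$.

  Finally, let $u=1$ in $D$, extended to a radial $C^1$ function with $Lu=0$
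  outside $\ol D$. It solves \eqref{eq:NLH} for $q_1$. The function
  $u-G_0(Q_1(u)u)$ is a radial element of $\Hcal$, and so it equals $Hg$ for a
  constant density $g$. Therefore $(g,u)\in\Mcal(q_1)$, whereas
  $(g,u)\notin\Mcal(q_2)$ by \eqref{eq:Dichotomy}.
\end{proof}

\section*{Conclusions}
Uniqueness in nonlinear inverse medium scattering does not depend on a
particular material law. A bounded contrast is determined at all amplitudes, and
a locally Lipschitz contrast is determined at the amplitudes that the
experiments reach. For contrasts that are neither bounded nor locally Lipschitz,
even the weaker conclusion can fail. We have not located the precise growth
rate, between boundedness and every positive power, at which
Theorem~\ref{thm:Bounded} ceases to hold. The proofs use compactness and give no
stability estimate.

\appendix
\section{Appendix: A pointwise factorization}
The following lemma replaces the chain rule in the proof of
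Theorem~\ref{thm:Lipschitz}. For a matrix $A$ we write $|A|$ for its operator
norm.

\begin{lemma}
  \label{lmm:Factorization}
  Let $X$ be a separable real normed space, and let $J,E:X\to L^2(B;\R^2)$ be
  bounded linear operators with $|E\chi|\leq M|J\chi|$ a.e.\ for each $\chi\in X$.
  Then there is $A\in L^\infty(B;\R^{2\times2})$ with $|A|\leq M$ and $E\chi=AJ\chi$
  for all $\chi\in X$.
\end{lemma}

\begin{proof}
  Let $(\chi_n)$ be dense in $X$, and fix representatives of $J\chi_n$ and $E\chi_n$.
  For $x$ outside a single null set we have
  \begin{equation*}
    \Bigl|\sum_nt_n(E\chi_n)(x)\Bigr| \,\leq\, M\Bigl|\sum_nt_n(J\chi_n)(x)\Bigr|
  \end{equation*}
  for all finite sums with rational, and hence with real, coefficients. Thus
  $(J\chi_n)(x)\mapsto(E\chi_n)(x)$ defines a linear map $A(x)$ of norm at most $M$ on
  the span of the vectors $(J\chi_n)(x)$. We extend it by zero on the orthogonal
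  complement. To see that $A$ is measurable, divide $B$ into countably many
  measurable sets according to the dimension of this span and the first indices
  that provide a basis of it. On each of these sets $A(x)$ is a continuous function
  of the basis vectors and their images. Finally, $E\chi_n=AJ\chi_n$ for all $n$, and
  the claim follows by density.
\end{proof}

\end{document}
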